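\documentclass[english]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[text={445pt,630pt}, centering, a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\limess}{lim\,ess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lo}{\underline{u}}
\newcommand{\hi}{\overline{u}}

\theoremstyle{plain}
\newtheorem{theoI}{Theorem}
\newtheorem{assum}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
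\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[An elementary proof for the reducible SIS model]{Equilibria and
  convergence in the reducible metapopulation SIS model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Delmas, Lefki and Zitt proved that the equilibria of an
  infinite-dimensional SIS model are indexed by the antichains of
  supercritical atoms, and that every solution converges to the maximal
  equilibrium of the future of its initial support. We give a short
  self-contained proof of both results under the same hypotheses. It uses
  no eigenfunction, no compactness of operators and no reduction to the
  irreducible case. They are replaced by one estimate: a set of small
  measure causes uniformly few secondary infections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and earlier work}

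Let $(\Omega,\cg,\mu)$ be a measure space, whose points are the features
that distinguish the individuals of a population. The state of an SIS
epidemic is the infected proportion of each feature, that is, an element
of $\Delta=\{f\in L^\infty\,\colon\, 0\leq f\leq 1\}$. It evolves in
$L^\infty$ according to:
\begin{equation}\label{eq:SIS}
  u'=F(u),\quad u(0)=h\in\Delta,
  \qquad\text{where}\qquad
  F(u)=\varphi(u)\,Tu-\gamma u.
\end{equation}
Here $T$ is the transmission operator, $\gamma$ is the recovery rate, and
$\varphi$ describes the incidence; mass action is $\varphi(r)=1-r$. An
\emph{equilibrium} is a zero of $F$ in $\Delta$.

For finite $\Omega$, irreducible $T$ and mass action, Lajmanovich and
Yorke~\cite{ly} showed that either every epidemic dies out, or a single
equilibrium attracts all non-zero solutions. Hirsch~\cite{hirsch} and
Smith~\cite{smith} derived this from monotonicity and concavity, and
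Delmas, Dronnier and Zitt~\cite{ddz} extended it to irreducible kernels on
a measure space. Without irreducibility, several non-zero equilibria may
coexist. Delmas, Lefki and Zitt~\cite{dlz-sis} determined all of them,
with their basins of attraction, in terms of the atomic decomposition of
Schwartz~\cite{schwartz}, see also~\cite{dlz-atoms}. The purpose of this
note is to prove their theorems by elementary means.

\subsection{The argument in the finite setting}
\label{sec:finite}

Call $f\in\Delta$ a \emph{subsolution} if $F(f)\geq 0$ and a
\emph{supersolution} if $F(f)\leq 0$. The proof rests on two facts.
\begin{enumerate}[(a)]
\item\label{it:a} A subsolution $f$ lies below every supersolution $v$
  which is positive on the support of $f$.
\item\label{it:b} If $h$ is positive on a set whose reproduction number
  exceeds $1$, then this set carries a non-zero subsolution lying below
  $h$.
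\end{enumerate}
The upper limit in time of a solution is a subsolution, and its lower
limit is a supersolution. Fact~\ref{it:b} forces the lower limit to have a
large support, and Fact~\ref{it:a} then shows that the two limits agree.

Both facts are easy when $\Omega$ is finite. For~\ref{it:a}, one increases
$\theta$ until $\theta f$ touches $v$, and looks at a contact point.
For~\ref{it:b}, one takes a small multiple of a Perron vector. In general,
a positive function need not be bounded away from zero, so there may be no
contact point and no suitable multiple. However, these failures are
confined to sets of arbitrarily small measure. We show directly that such
sets are harmless, see Propositions~\ref{prop:comp}
and~\ref{prop:threshold}.

\subsection{Assumption and main results}
\label{sec:main}

The following hypothesis is in force throughout.

\begin{assum}\label{assum}
  We have $0<\mu(\Omega)<+\infty$, $\gamma\in L^\infty$ and $\gamma>0$
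  a.e. The map $\varphi\colon\R\to\R$ is locally Lipschitz and strictly
  decreasing on $[0,1]$, with $\varphi(0)=1$ and $\varphi(1)=0$. The
  linear operator $T$ on $L^\infty$ is positive and, for some
  $p\in(1,+\infty)$ and some finite $C$:
  \begin{equation}\label{eq:hyp}
    \norm{Tf}_\infty\leq C\norm{\gamma f}_p
    \quad\text{for all } f\in L^\infty.
  \end{equation}
\end{assum}

This is \cite[Assumption~2]{dlz-sis}. We have spelled out that $T$ is
positive and that $\varphi$ decreases strictly, as is understood in
Sections~2.6 and~4 of that paper. Equation~\eqref{eq:SIS} has a unique
global solution $\phi(\cdot,h)$, which stays in $\Delta$, see
Proposition~\ref{prop:flow}.

We use the vocabulary of~\cite{dlz-sis}. Sets and functions are measurable
and are considered up to null sets, and $\supp(f)=\{f\neq 0\}$. A set $A$
is \emph{invariant} if $T\un_A=0$ on $A^c$. The \emph{future} $\cf(A)$ of
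a set $A$ is its smallest invariant superset. The invariant sets generate
the $\sigma$-field of \emph{admissible} sets, whose minimal elements of
positive measure are the \emph{atoms}. Atoms are ordered by
$B\preccurlyeq A$ if $B\subset\cf(A)$.

The reproduction number $R_0(A)$ is the spectral radius of
$f\mapsto\un_AT(\un_Af/\gamma)$, see Section~\ref{sec:K}, and an atom $A$
is \emph{supercritical} if $R_0(A)>1$. A \emph{supercritical antichain} is
a possibly empty set $\cc$ of pairwise incomparable supercritical atoms;
its future is $\cf(\cc)=\bigcup_{A\in\cc}\cf(A)$. Among the supercritical
atoms contained in a set $A$, the maximal ones form an antichain $\cc_A$,
and we write $\cc_g$ for $\cc_{\supp(g)}$. Finally, the \emph{maximal
equilibrium} $g^*_A$ of an invariant set $A$ is the largest equilibrium
supported in $A$, see Lemma~\ref{lem:max}.

\begin{theoI}[Classification of the equilibria]\label{th:eq}
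  Under Assumption~\ref{assum}, there are finitely many supercritical
  atoms. The map $g\mapsto\cc_g$ is a bijection from the equilibria onto
  the supercritical antichains, with inverse $\cc\mapsto g^*_{\cf(\cc)}$.
  For all equilibria $g,g'$ and every supercritical antichain $\cc$:
  \[
    \supp(g)=\cf(\cc)\iff\cc_g=\cc,
    \qquad\text{and}\qquad
    g\leq g'\iff\supp(g)\subset\supp(g').
  \]
\end{theoI}

\begin{theoI}[Convergence and basins of attraction]\label{th:cv}
  Under Assumption~\ref{assum}, let $h\in\Delta$, $A=\cf(\supp(h))$ and
  $g=g^*_A$. Then $\cc_g=\cc_A$ and:
  \[
    \limess_{t\to\infty}\phi(t,h)=g.
  \]
\end{theoI}

These statements contain Theorems~1, 2 and~3 of~\cite{dlz-sis}, and their
detailed versions, Theorems~4.8 and~5.1. The essential limit is the one
used there, see Section~\ref{sec:lim}. The weighted uniform convergence of
\cite[Proposition~5.4]{dlz-sis} is recovered in
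Proposition~\ref{prop:unif}.

\subsection{Discussion on the method}

The only earlier proof we know is that of~\cite{dlz-sis}. It obtains
compactness from the Dunford--Pettis property. It then uses the theorems
of Krein--Rutman, de Pagter and Schwartz, the continuity of the spectral
radius along collectively compact families, the link between spectral
bound and spectral radius, and a comparison theorem for cooperative
equations in Banach lattices. The quasi-irreducible case is treated first.
None of this is needed below. Apart from basic measure theory, we rely
only on Gelfand's formula, the contraction principle and uniqueness for
locally Lipschitz differential equations.

Several ideas are borrowed. Comparing $\theta f$ with $v$ is
Krasnosel'ski\u{\i}'s method for concave operators~\cite{kras}. Replacing
the contact point by a maximum principle on sets of small measure is the
device of Berestycki and Nirenberg~\cite{bn} for elliptic equations; see
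Coville~\cite{coville} for sliding arguments in nonlocal equations. The
capped iteration which opens the proof of
Proposition~\ref{prop:threshold} is a variant of the construction of lower
eigenvectors in Thieme~\cite[Section~5]{thieme}. Bounding a solution from
below by a small subsolution is also the strategy of~\cite{ddz,dlz-sis},
where that subsolution is built from eigenfunctions. Comparing upper and
lower limits is a classical scheme, used for instance by Barles and
Perthame~\cite{bp}. Zhang and Zhao~\cite{zz} recently compared pointwise
limits of upper and lower iterates for nonlocal subhomogeneous systems,
under continuity and irreducibility conditions which are not available
here.

What we add is a proof of Facts~\ref{it:a} and~\ref{it:b}, and of the
existence of supercritical atoms (Lemma~\ref{lem:atom}), from the single
estimate~\eqref{eq:small} below.

\section{Notations}

\subsection{Essential limits}
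\label{sec:lim}

For $u\colon\R_+\to\Delta$ and $n\in\N$, let $\lo_n=\essinf_{t\geq n}u(t)$
and $\hi_n=\esssup_{t\geq n}u(t)$ be the greatest lower bound and the
least upper bound of $(u(t))_{t\geq n}$ for the a.e.\ order. These two
monotone sequences have a.e.\ limits $\lo\leq\hi$ in $\Delta$. The
notation $\limess_{t\to\infty}u(t)=g$ means that $\lo=\hi=g$.

\subsection{The next-generation operator}
\label{sec:K}

By~\eqref{eq:hyp}, the map $\gamma f\mapsto Tf$ is bounded from
$(\gamma L^\infty,\norm{\cdot}_p)$ to $L^\infty$. Every nonnegative
$w\in L^p$ is the limit in $L^p$ of $\min(w,n\gamma)\in\gamma L^\infty$.
So this map extends to a positive operator $K\colon L^p\to L^\infty$ of
norm at most $C$, with $Tf=K(\gamma f)$. In particular:
\begin{equation}\label{eq:small}
  \norm{K\un_D}_\infty\longrightarrow 0\quad\text{as}\quad\mu(D)\to 0.
\end{equation}
We fix once and for all $\delta>0$ such that:
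\begin{equation}\label{eq:delta}
  \mu(D)\leq\delta\quad\Longrightarrow\quad K\un_D\leq 1/2.
\end{equation}
For a sequence $(f_n)$ bounded in $L^\infty$, dominated convergence gives:
\begin{equation}\label{eq:cont}
  f_n\to f\ \text{ a.e.}\quad\Longrightarrow\quad
  Kf_n\to Kf\ \text{ and }\ Tf_n\to Tf\ \text{ in } L^\infty.
\end{equation}
Set $K_Af=\un_AK(\un_Af)$. A positive operator on $L^\infty$ attains its
norm at $\un$, so Gelfand's formula for the spectral radius of $K_A$ on
$L^\infty$ reads:
\begin{equation}\label{eq:R0}
  R_0(A)=\lim_{n\to\infty}\norm{K_A^n\un}_\infty^{1/n}.
\end{equation}
The spectral radius on $L^p$ is the same. Indeed $K_A$ maps $L^p$
boundedly into $L^\infty\subset L^p$, so the norm of $K_A^{n+1}$ on either
space is at most a constant times the norm of $K_A^n$ on the other.

\subsection{Invariant sets and atoms}

Let $f\in L^\infty$ be nonnegative, with support $S$. Since
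$f\leq\norm{f}_\infty\un_S$ and $\min(1,nf)\to\un_S$, the functions $Tf$
and $T\un_S$ have the same support by~\eqref{eq:cont}. Hence:
\begin{equation}\label{eq:inv}
  \supp(f)\text{ is invariant}\iff\supp(Tf)\subset\supp(f).
\end{equation}
Applied to $\sum_n2^{-n}\un_{I_n}$, this shows that a countable union of
invariant sets $I_n$ is invariant. It also shows that
$\supp(\expp{T}f)=\bigcup_{n\geq0}\supp(T^nf)$ is invariant. By induction,
an invariant set containing $S$ contains each $\supp(T^nf)$. So futures
exist and, as in~\cite{dlz-atoms}:
\begin{equation}\label{eq:future}
  \cf(\supp(f))=\supp(\expp{T}f).
\end{equation}

Say that $J$ \emph{meets} $B$ if $\mu(B\cap J)>0$, and that $J$
\emph{splits} $B$ if both $J$ and $J^c$ meet $B$. The sets which do not
split $B$ form a $\sigma$-field. Thus, for $B$ admissible with
$\mu(B)>0$:
\begin{equation}\label{eq:split}
  B\text{ is an atom}\iff\text{no invariant set splits }B.
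\end{equation}
In particular, an invariant set which meets an atom contains that atom and
its future. If two atoms have the same future, no invariant set splits
their union, so they are equal. This confirms that $\preccurlyeq$ is an
order.

\section{Subsolutions and restriction}
\label{sec:sub}

\begin{lem}[Sub- and supersolutions and invariant sets]\label{lem:inv}
  Let $I$ be an invariant set.
  \begin{enumerate}[(i)]
  \item\label{it:super} The function $\un_I$ is a supersolution, and every
    supersolution has an invariant support.
  \item\label{it:sub} If $f$ is a subsolution, then so is $f\un_{I^c}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $F(\un_I)=-\gamma\un_I$. If $v$ is a supersolution, then
  $Tv=F(v)\leq0$ on $\{v=0\}$, and~\eqref{eq:inv} applies. For
  Point~\ref{it:sub}, the function $F(f\un_{I^c})$ equals
  $T(f\un_{I^c})\geq0$ on $I$. On $I^c$, where $T(f\un_I)=0$, it equals
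  $F(f)\geq 0$.
\end{proof}

We make $F$ monotone by the usual shift. Let $\ell$ be the Lipschitz
constant of $\varphi$ on $[0,1]$, and set:
\[
  G(f)=f+c^{-1}F(f)
  \quad\text{with}\quad
  c=\ell\norm{T\un}_\infty+\norm{\gamma}_\infty.
\]
For $f,g\in\Delta$, write $\varphi(f)-\varphi(g)=q\,(g-f)$ with a function
$0\leq q\leq\ell$. With $b=c-\gamma-q\,Tg$, we get:
\begin{equation}\label{eq:G}
  c\,\big(G(g)-G(f)\big)=\varphi(f)\,T(g-f)+b\,(g-f)
  \quad\text{and}\quad 0\leq b\leq c-\gamma.
\end{equation}
So $G$ is non-decreasing and Lipschitz on $\Delta$. It maps $\Delta$ to
itself, as $G(0)=0$ and $G(\un)\leq\un$. By~\eqref{eq:cont}, it preserves
the a.e.\ convergence of sequences in $\Delta$. Subsolutions are
characterized by $f\leq G(f)$, and supersolutions by $G(v)\leq v$.

\begin{lem}[Maximal equilibrium]\label{lem:max}
  If $A$ is invariant, there is an equilibrium $g^*_A$ supported in $A$
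  which dominates every subsolution supported in $A$.
\end{lem}

\begin{proof}
  As $\un_A$ is a supersolution, the iterates $G^n(\un_A)$ decrease to a
  fixed point $g^*_A$ of $G$. A subsolution $f\leq\un_A$ satisfies
  $f\leq G^n(f)\leq G^n(\un_A)$ for all $n$.
\end{proof}

In~\cite{dlz-sis}, $g_A^*$ is defined as the largest equilibrium of the
model with operator $T_Af=\un_AT(\un_Af)$. For invariant $A$ the two
definitions agree: the equilibria of that model vanish outside $A$, and
$T_A=T$ on functions supported in $A$.

The next proposition is a routine application of Picard's method. Its
proof is in Section~\ref{sec:flow}.

\begin{prop}[The semi-flow]\label{prop:flow}
  For $h\in\Delta$, Equation~\eqref{eq:SIS} has a unique global solution
  $u=\phi(\cdot,h)$. It takes values in $\Delta$ and, for $0\leq s\leq t$:
  \begin{equation}\label{eq:duhamel}
    u(t)=\expp{-c(t-s)}u(s)+\int_s^tc\,\expp{-c(t-r)}\,G(u(r))\,\rd r.
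  \end{equation}
  Moreover:
  \begin{enumerate}[(i)]
  \item\label{it:barrier} If $f\leq h\leq v$, with $f$ a subsolution and
    $v$ a supersolution, then $f\leq u(t)\leq v$ for all $t\geq0$.
  \item\label{it:support} We have $\supp(u(t))=\cf(\supp(h))$ for all
    $t>0$.
  \end{enumerate}
\end{prop}

\section{Characterization of equilibria}

\subsection{A comparison principle}

\begin{lem}[Maximum principle on small sets]\label{lem:gap}
  Let $f$ be a subsolution and $v$ a supersolution. If
  $\mu(f>v)\leq\delta$, then $f\leq v$. In particular, the support of a
  non-zero subsolution has measure larger than $\delta$.
\end{lem}

\begin{proof}
  Set $D=\{f>v\}$ and $w=\gamma(f-v)_+$. On $D$ we have
  $0\leq\varphi(f)\leq\varphi(v)\leq1$, and thus:
  \[
    w\leq\varphi(f)\,Tf-\varphi(v)\,Tv\leq\varphi(f)\,T(f-v)\leq Kw
    \leq\norm{w}_\infty K\un_D\leq\norm{w}_\infty/2.
  \]
  As $w$ vanishes outside $D$, we get $w=0$. For the last assertion, take
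  $v=0$.
\end{proof}

\begin{prop}[Comparison]\label{prop:comp}
  Let $f$ be a subsolution and $v$ a supersolution. If
  $\supp(f)\subset\supp(v)$, then $f\leq v$.
\end{prop}

\begin{proof}
  For $\theta\in[0,1]$, the function $\theta f$ is a subsolution, since:
  \[
    F(\theta f)=\theta F(f)
    +\theta\big(\varphi(\theta f)-\varphi(f)\big)\,Tf.
  \]
  As $Tf\geq\gamma f$, we even have $F(\theta f)>0$ on $\supp(f)$ when
  $0<\theta<1$.

  Let $\theta$ be the largest number in $[0,1]$ with $\theta f\leq v$, and
  suppose that $\theta<1$. Then $\theta f<v$ on $\supp(f)$. For $\theta=0$
  this is the hypothesis, and for $\theta>0$ we have
  $v\geq G(v)\geq G(\theta f)>\theta f$ on $\supp(f)$. Hence the sets
  $\{\theta'f>v\}$ decrease to a null set as $\theta'\downarrow\theta$. So
  $\mu(\theta'f>v)\leq\delta$ for some $\theta'\in(\theta,1)$, and
  Lemma~\ref{lem:gap} gives $\theta'f\leq v$. This contradicts the choice
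  of $\theta$.
\end{proof}

\subsection{Reproduction number and small subsolutions}

\begin{prop}[Threshold]\label{prop:threshold}
  Let $A$ be a measurable set, and let $h\in\Delta$ be positive on $A$.
  The following are equivalent.
  \begin{enumerate}[(i)]
  \item\label{it:R} $R_0(A)>1$.
  \item\label{it:w} There is a non-zero $w\in\Delta$, supported in $A$,
    with $Kw>w$ on $\supp(w)$.
  \item\label{it:f} There is a non-zero subsolution $f\leq h\un_A$.
  \end{enumerate}
  In particular, taking $h=\un$, we have $R_0(A)>1$ if and only if some
  non-zero subsolution is supported in $A$.
\end{prop}

\begin{proof}
  We prove that~\ref{it:R} implies~\ref{it:w}. Choose $1<\rho<R_0(A)$, set
  $Q=K_A/\rho$, and define:
  \[
    w_0=\un\quad\text{and}\quad w_{n+1}=\min(1,Qw_n).
  \]
  This sequence decreases to some $w\in\Delta$, and $w\leq Qw$
  by~\eqref{eq:cont}. So $w$ is supported in $A$ and $Kw\geq\rho w$. It
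  remains to see that $w\neq0$. With $m_n=\max(1,\norm{Qw_n}_\infty)$, we
  have $Qw_n\leq m_nw_{n+1}$, and thus
  $Q^n\un\leq m_0\cdots m_{n-1}\,w_n$. If $w=0$, then $m_n=1$ for large
  $n$ by~\eqref{eq:cont}. The sequence $(Q^n\un)$ is then bounded,
  and~\eqref{eq:R0} gives $R_0(A)\leq\rho$, a contradiction.

  \medskip

  We prove that~\ref{it:w} implies~\ref{it:R} and~\ref{it:f}. Set
  $S=\supp(w)$. We shall lower $w$ on the two sets:
  \[
    E=S\cap\{Kw<w+\varepsilon\}
    \quad\text{and}\quad
    D=S\cap\{\gamma h<\eta\},
  \]
  whose measures tend to $0$ with $\varepsilon$ and $\eta$ respectively.
  Using~\eqref{eq:small}, first choose $\varepsilon>0$ so that
  $K\un_E\leq1/2$ and $\mu(E)<\mu(S)$. Then choose $\eta>0$ so that
  $K\un_D\leq\varepsilon/4$ and $\mu(E\cup D)<\mu(S)$. The function:
  \[
    z=(w-\varepsilon\un_E-\un_D)_+\in\Delta
  \]
  is supported in $S\setminus D$. It is non-zero, as it equals $w$ on
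  $S\setminus(E\cup D)$. On $\supp(z)$, the definition of $E$ gives
  $Kw\geq w-\varepsilon\un_E+\varepsilon=z+\varepsilon$, and therefore:
  \[
    Kz\geq Kw-\varepsilon K\un_E-K\un_D
    \geq z+\varepsilon-\frac{\varepsilon}{2}-\frac{\varepsilon}{4}
    \geq\lambda z,
    \quad\text{where}\quad\lambda=1+\frac{\varepsilon}{4}.
  \]
  Outside $\supp(z)$, the inequality $Kz\geq\lambda z$ is trivial. It
  follows that $K_A^n\un\geq K_A^nz\geq\lambda^nz$, so
  $R_0(A)\geq\lambda>1$. Next, pick $a\in(0,1)$ with
  $\lambda\varphi(a)\geq1$, and set $f=a\eta z/\gamma$. As
  $\eta/\gamma\leq h$ on $S\setminus D$, we have $f\leq ah\un_A\leq a$.
  This non-zero function is a subsolution, since:
  \[
    \varphi(f)\,Tf\geq\varphi(a)\,a\eta\,Kz\geq a\eta z=\gamma f.
  \]

  \medskip

  Finally, assume~\ref{it:f}. On $\supp(f)$ we have $\varphi(f)<1$, so
  that $0<\gamma f\leq\varphi(f)\,Tf<K(\gamma f)$. Thus~\ref{it:w} holds
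  with $w=\gamma f/\norm{\gamma}_\infty$.
\end{proof}

\subsection{Equilibria and supercritical atoms}

The next lemma takes the place of Schwartz's theorem on the spectral
radius.

\begin{lem}[Finding a supercritical atom]\label{lem:atom}
  If the support $S$ of a non-zero subsolution $f$ is admissible, then it
  contains a supercritical atom.
\end{lem}

\begin{proof}
  Let $\ci$ be the family of invariant sets $I$ with
  $\mu(S\setminus I)>0$; it contains $\emptyset$. For $I\in\ci$, the
  function $f\un_{I^c}$ is a non-zero subsolution by Lemma~\ref{lem:inv},
  so $\mu(S\setminus I)>\delta$ by Lemma~\ref{lem:gap}. Hence $\ci$ is
  stable under increasing countable unions. It therefore has a maximal
  element $I$: take the union of an increasing sequence $(I_n)$ in $\ci$
  such that $\mu(I_{n+1})$ is within $2^{-n}$ of
  $\sup\{\mu(J)\,\colon\, I_n\subset J\in\ci\}$.

  The set $B=S\setminus I$ is admissible and has positive measure. If an
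  invariant set $J$ meets $B$, then $I\cup J\notin\ci$ by maximality, that
  is, $B\subset J$. So $B$ is an atom by~\eqref{eq:split}. It is the
  support of the subsolution $f\un_{I^c}$, and thus $R_0(B)>1$ by
  Proposition~\ref{prop:threshold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
  Distinct atoms are disjoint, and a supercritical atom has measure larger
  than $\delta$ by Proposition~\ref{prop:threshold} and
  Lemma~\ref{lem:gap}. So there are finitely many supercritical atoms.
  Proposition~\ref{prop:comp} shows that equilibria are ordered as their
  supports. In particular an equilibrium is determined by its support,
  which is invariant by Lemma~\ref{lem:inv}. We claim that, for an
  invariant set $A$, a supercritical antichain $\cc$ and an equilibrium
  $g$:
  \begin{equation}\label{eq:three}
    \cc_{g^*_A}=\cc_A,\qquad
    \cc_{\cf(\cc)}=\cc,\qquad
    \supp(g)=\cf(\cc_g).
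  \end{equation}

  A supercritical atom $B\subset A$ carries a non-zero subsolution, which
  lies below $g^*_A$ by Lemma~\ref{lem:max}. The invariant set
  $\supp(g^*_A)$ thus meets $B$, and so contains it. Hence $A$ and
  $\supp(g^*_A)$ contain the same supercritical atoms, which gives the
  first identity.

  By~\eqref{eq:split}, an atom $B$ lies in $\cf(\cc)$ if and only if
  $B\preccurlyeq B'$ for some $B'\in\cc$. As $\cc$ is a supercritical
  antichain, this gives the second identity.

  The invariant set $I=\cf(\cc_g)$ lies in $\supp(g)$. It contains every
  supercritical atom of $\supp(g)$, since by finiteness each of them is
  below a maximal one. So the support of the subsolution $g\un_{I^c}$ is
  admissible and contains no supercritical atom. Lemma~\ref{lem:atom}
  gives $g\un_{I^c}=0$, which is the third identity.

  By the first two identities, $g\mapsto\cc_g$ sends $g^*_{\cf(\cc)}$ to
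  $\cc$. By the third, it is injective. The last two show that
  $\supp(g)=\cf(\cc)$ if and only if $\cc_g=\cc$.
\end{proof}

\section{Convergence and attraction domains}

Fix $h\in\Delta$, and set $u=\phi(\cdot,h)$, $A=\cf(\supp(h))$ and
$g=g^*_A$. We use the notation of Section~\ref{sec:lim}.

\begin{proof}[Proof of Theorem~\ref{th:cv}]
  The equality $\cc_g=\cc_A$ is part of~\eqref{eq:three}.
  By~\eqref{eq:duhamel} and the monotonicity of $G$, we have for
  $t\geq n$:
  \[
    G(\lo_n)-\expp{-c(t-n)}\leq u(t)\leq G(\hi_n)+\expp{-c(t-n)}.
  \]
  Letting $t$ and then $n$ go to infinity gives $G(\lo)\leq\lo$ and
  $\hi\leq G(\hi)$. So $\hi$ is a subsolution. It is supported in $A$ by
  Proposition~\ref{prop:flow}~\ref{it:support}, and thus $\hi\leq g$ by
  Lemma~\ref{lem:max}.

  Likewise $\lo$ is a supersolution, so $I=\supp(\lo)$ is invariant.
  Suppose that the subsolution $g\un_{I^c}$ is non-zero. Then
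  $R_0(A\setminus I)>1$ by Proposition~\ref{prop:threshold}. As $u(1)$ is
  positive on $A$, the same proposition provides a non-zero subsolution
  $f\leq u(1)\un_{A\setminus I}$.
  Proposition~\ref{prop:flow}~\ref{it:barrier}, applied from time $1$,
  gives $f\leq\lo$. This is absurd, since $\lo$ vanishes outside $I$.

  Hence $\supp(g)\subset\supp(\lo)$, and Proposition~\ref{prop:comp} gives
  $g\leq\lo$. We conclude that $\lo=\hi=g$.
\end{proof}

\begin{prop}[Weighted uniform convergence]\label{prop:unif}
  We have $\lim_{t\to\infty}\norm{\gamma\,(u(t)-g)}_\infty=0$.
\end{prop}

\begin{proof}
  Set $d(t)=u(t)-g$. Since $|d(t)|\leq\hi_n-\lo_n$ for $t\geq n$,
  Theorem~\ref{th:cv} and~\eqref{eq:cont} give $\norm{Td(t)}_\infty\to0$.
  Let $m\in(0,c)$ and
  $y(t)=\norm{\un_{\{\gamma\geq m\}}\,d(t)}_\infty\leq 1$.
  From~\eqref{eq:duhamel}, \eqref{eq:G} and $G(g)=g$, we get:
  \[
    y(t)\leq\expp{-ct}+\int_0^t\expp{-c(t-r)}
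    \big(\norm{Td(r)}_\infty+(c-m)\,y(r)\big)\,\rd r.
  \]
  Thus $\limsup y\leq(1-m/c)\limsup y$, that is, $y(t)\to0$. To conclude,
  note that $\norm{\gamma d(t)}_\infty\leq m+c\,y(t)$ and that $m$ is
  arbitrarily small.
\end{proof}

\begin{rem}[A weaker hypothesis]
  The proofs use~\eqref{eq:hyp} only through the existence of $K$ and
  Properties~\eqref{eq:small} and~\eqref{eq:cont}. The first of these
  implies the second, because for $\varepsilon>0$:
  \[
    |K(f_n-f)|\leq\varepsilon K\un
    +\norm{f_n-f}_\infty K\un_{\{|f_n-f|>\varepsilon\}}.
  \]
  So both theorems hold, with $R_0$ defined by~\eqref{eq:R0}, as soon as
  $Tf=K(\gamma f)$ for a positive operator $K$ on $L^\infty$
  satisfying~\eqref{eq:small}. When $T$ has a kernel $k$, it is enough
  that the family $(k(x,\cdot)/\gamma)_{x\in\Omega}$ be uniformly
  integrable.
\end{rem}

\section{Proof of Proposition~\ref{prop:flow}}
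\label{sec:flow}

The map $F$ is Lipschitz on bounded subsets of $L^\infty$, which gives
uniqueness. Equation~\eqref{eq:SIS} can be written $u'+cu=c\,G(u)$, which
gives~\eqref{eq:duhamel}. Its global solutions are thus the continuous
fixed points of:
\[
  (\Psi u)(t)=\expp{-ct}h+\int_0^tc\,\expp{-c(t-r)}\,G(u(r))\,\rd r.
\]

Let $f\leq h\leq v$ be as in Point~\ref{it:barrier}; the choice $f=0$ and
$v=\un$ is always possible. The order interval $[f,v]$ is closed and
convex, contains $h$, and is stable under $G$. As $(\Psi u)(t)$ is an
average of $h$ and of the $G(u(r))$, the map $\Psi$ preserves the set of
continuous paths from $\R_+$ to $[f,v]$. Let $L$ be a Lipschitz constant
of $G$ on $\Delta$. This set of paths is complete for the distance
$\sup_{t\geq0}\expp{-cLt}\norm{u_1(t)-u_2(t)}_\infty$, for which $\Psi$ is
a contraction with ratio at most $L/(1+L)$. This proves the existence of a
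global solution in $\Delta$, together with Point~\ref{it:barrier}.

Let $A=\cf(\supp(h))$. Taking $f=0$ and $v=\un_A$ gives
$\supp(u(t))\subset A$. Conversely, \eqref{eq:G} with $f=0$ shows that
$c\,G(g)\geq Tg$ for $g\in\Delta$. So the nonnegative function
$U(t)=\expp{ct}u(t)$ satisfies:
\[
  U(t)\geq h+\int_0^tTU(r)\,\rd r.
\]
By induction, $U(t)\geq\sum_{k=0}^nt^kT^kh/k!$ for all $n$. In view
of~\eqref{eq:future}, $u(t)$ is positive on $A$ for $t>0$. This proves
Point~\ref{it:support}. \qed

\end{document}
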